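\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dm}{\frac{d\mu}{\mu}}
\newcommand{\dl}{\frac{d\lambda}{\lambda}}

\begin{document}

\title[Riesz transforms for parabolic Schr\"odinger operators]
{Riesz transforms associated with parabolic\\
Schr\"odinger operators with arbitrary\\
nonnegative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=\partial_t-\Delta+V(t,x)$ on $\R^{1+d}$, $d\ge1$, where $V$ is only
assumed to be measurable and nonnegative. We determine the exponents $p$ for
which the Riesz transforms $\nabla_xH^{-1/2}$ and $V^{1/2}H^{-1/2}$ are bounded
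on $L^p$ for every such $V$. They are of weak type $(1,1)$, bounded on $L^p$ for
$1<p<2$, and bounded from $L^{2,1}$ to $L^2$, uniformly in $V$. On the other
hand, there is a smooth bounded potential for which they are unbounded on $L^p$
for all $p\ge2$, so the Kato square root estimate fails for $H$. The best
constant in the $L^p$ estimate is of order $(2-p)^{-1/2}$ as $p\to2$.
\end{abstract}

\maketitle

\section{Introduction.}

Let $H_0=\partial_t-\Delta$ be the heat operator on $\R^{1+d}$, $d\ge1$, and let
\begin{equation}\label{free}
\mathcal R_jf=\frac{\partial}{\partial x_j}H_0^{-1/2}f,\qquad
H_0^{-1/2}f=\int_0^\infty\PP_sf\,\frac{ds}{\sqrt{\pi s}},
\end{equation}
$j=1,\dots,d$, be the parabolic Riesz transforms. In this formula
$$\PP_sf(t,\cdot)=P_sf(t-s,\cdot),\qquad P_s=e^{s\Delta}.$$
Unless indicated otherwise, function spaces and norms are taken over
$\R^{1+d}$, while $\nabla$ and $\Delta$ act in $x$. The convolution kernel of
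$H_0^{-1/2}$ is the sum of an integrable function and a function in
$L^2\cap L^\infty$. Hence $H_0^{-1/2}$ is bounded from $L^p$ to $L^p+L^\infty$
for $1\le p\le2$. The multiplier $i\xi_j(i\tau+|\xi|^2)^{-1/2}$ of
$\mathcal R_j$ is smooth off the origin and invariant under parabolic dilations.
By the theory of singular integrals with mixed homogeneity \cite{FR},
$\mathcal R_j$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p<\infty$.

We are concerned with the operator $H=\partial_t-\Delta+V(t,x)$, where
$V:\R^{1+d}\to[0,\infty]$ is any Borel function. Its semigroup is given by the
Feynman--Kac formula
\begin{equation}\label{FK}
\KK_sf(t,x)=\E\Big[\exp\Big(-\int_0^sV(t-r,x+X_r)\,dr\Big)f(t-s,x+X_s)\Big],
\end{equation}
where $X_r$ is the Brownian motion with generator $\Delta$ and $X_0=0$. Since
the value $+\infty$ is allowed, this includes the heat equation with absorption
outside an arbitrary Borel subset of space-time. We have
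$|\KK_sf|\le\PP_s|f|$, so for $f\in L^p$, $1\le p\le2$, we may put
\begin{equation}\label{def}
H^{-1/2}f=\int_0^\infty\KK_sf\,\frac{ds}{\sqrt{\pi s}},\qquad
R_0f=V^{1/2}H^{-1/2}f,\qquad
R_jf=\frac{\partial}{\partial x_j}H^{-1/2}f.
\end{equation}
The derivatives are distributional, and $R_0f=0$ on $\{V=\infty\}$ by
convention. We write $L^{p,q}$ for the Lorentz spaces.

Our two theorems describe which $L^p$ estimates for these Riesz transforms
follow from the positivity of $V$ alone.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $d$, such that for every $V\ge0$ and
$j=0,1,\dots,d$,
\begin{align}
\|R_jf\|_{L^{1,\infty}}&\le C\|f\|_{1},&& f\in L^1\cap L^2,\label{weak}\\
\|R_jf\|_p&\le\frac{C}{(p-1)\sqrt{2-p}}\,\|f\|_p,&& f\in L^p,\ 1<p<2,\label{Lp}\\
\|R_jf\|_2&\le C\|f\|_{L^{2,1}},&& f\in L^{2,1}.\label{L21}
\end{align}
If $V$ is bounded on a strip $\Sigma=(0,T)\times\R^d$ and $f\in L^2$ vanishes
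outside $\Sigma$, then
\begin{equation}\label{log}
\|R_jf\|_{L^2(\Sigma)}\le
C\sqrt{\log\big(2+T\|V\|_{L^\infty(\Sigma)}\big)}\,\|f\|_2.
\end{equation}
\end{theorem}

\begin{theorem}\label{sharp}
{\rm (a)} For each $j=0,\dots,d$, the factors $(2-p)^{-1/2}$ in \eqref{Lp} and
$\sqrt{\log(2+T\|V\|_{L^\infty(\Sigma)})}$ in \eqref{log} are of optimal order,
even among nonnegative potentials in $C_c^\infty(\R^{1+d})$.

{\rm (b)} There is $V\ge0$ such that none of $R_0,\dots,R_d$, considered on
bounded functions with compact support, is bounded on $L^p$ for any $p\ge2$, or
from $L^{2,q}$ to $L^{2,\infty}$ for any $q>1$. One can take $V$ smooth and
bounded together with all its derivatives. Alternatively, one can take $V$
supported in a compact subset of $[0,1]\times\R^d$ and belonging to $L^r$ for
all $1\le r<1+d/2$. In the latter case the operators are already unbounded on
the strip $(0,1)\times\R^d$.
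\end{theorem}

Consider $H$ on $L^2((0,1)\times\R^d)$ with zero initial data. For the last
potential, the closed graph theorem shows that the domain of $H^{1/2}$, which is
the range of $H^{-1/2}$, is not contained in $L^2(0,1;W^{1,2}(\R^d))$. Thus the
Kato square root problem for $H$ has a negative answer, and \eqref{L21} is the
optimal substitute on the Lorentz scale.

For the elliptic operator $L=-\Delta+V(x)$ with
$0\le V\in L^1_{\rm loc}(\R^d)$, the transforms $\nabla L^{-1/2}$ and
$V^{1/2}L^{-1/2}$ are of weak type $(1,1)$ and bounded on $L^p(\R^d)$ for
$1<p\le2$. We refer to Sikora \cite{Si} and Duong, Ouhabaz and Yan \cite{DOY};
see also \cite{AB}, and \cite{Sh} for the failure when $p>2$. The parabolic
problem was taken up by Ouhabaz and Spina \cite{OS}, who obtained $L^p$ bounds
for $\nabla H^{-1/2}$ on strips for a restricted class of potentials $V(t,x)$.
Second order estimates under a parabolic reverse H\"older condition are proved in
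\cite{CMS}. For $\partial_t-\operatorname{div}A(t,x)\nabla$ without potential,
the square root estimate holds with no regularity of $A$ in $t$ \cite{AEN}, and
$L^p$ bounds for $p<2$ were recently obtained in \cite{BEK}. To our knowledge,
the case of a general potential $V(t,x)\ge0$ was open for $1<p\le2$.

Let us describe the proof. For bounded $V$ the resolvents
$G_\lambda=(\lambda+H_0)^{-1}$ and $\Gamma_\lambda=(\lambda+H)^{-1}$ are related
by the perturbation formula
\begin{equation}\label{pert}
\Gamma_\lambda=G_\lambda(I-V\Gamma_\lambda),\qquad \lambda>0.
\end{equation}
From it we derive two representations,
\begin{equation}\label{rep}
H^{-1/2}=H_0^{-1/2}(I-W)=H_0^{-1/2}(I-\wt W)-Q.
\end{equation}
In the elliptic case, the technique of writing a Riesz transform as the free
transform of a corrected function plus remainders appears in Dziuba\'nski and
Preisner \cite{DP}. The $L^1$ bound for $(-\Delta)^{1/2}L^{-1/2}$, which
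corresponds to our $L^1$ bound for $W$, is due to Dziuba\'nski and Zienkiewicz
\cite{DZ} for Green bounded potentials and to Dziuba\'nski \cite{D} for general
ones. Ouhabaz \cite{O} gave a proof with resolvents.

The elliptic $L^p$ results rely on the bound
$\|\nabla u\|_2\le\|L^{1/2}u\|_2$, whose analogue for $H$ is false by
Theorem~\ref{sharp}. Our main task is therefore to prove \eqref{L21}. We sort
the mass absorbed by $V$ according to the time for which it has survived, and
show that the resulting pieces of $Qf$ are almost orthogonal for the Dirichlet
integral when $0\le f\le1$ (Lemma~\ref{orth}).

\section{Auxiliary estimates}

The letters $C,c$ denote positive constants depending only on $d$. In this
section $V$ is bounded, except in Lemma~\ref{R0}. Then $\KK_s$ is the semigroup
generated by $-H$ on $L^p$, $1\le p<\infty$, and
$$G_\lambda=\int_0^\infty e^{-\lambda s}\PP_s\,ds,\qquad
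\Gamma_\lambda=\int_0^\infty e^{-\lambda s}\KK_s\,ds.$$
On nonnegative functions we use these formulas also for $\lambda=0$. The
operators $\PP_s$ and $\lambda G_\lambda$, $\lambda>0$, are positive
contractions on every $L^p$, and they preserve the integral. For $f\in L^1$ and
$\mu>0$ set
$$\nu_\mu=\mu V\Gamma_\mu^2f,\qquad m_\mu=\|\nu_\mu\|_1.$$

\begin{lemma}\label{mass}
Let $0\le f\in L^1$. Then
\begin{equation}\label{m1}
V\Gamma_\lambda f=\int_\lambda^\infty\nu_\mu\dm,\qquad
\|V\Gamma_0f\|_1=\int_0^\infty m_\mu\dm\le\|f\|_1.
\end{equation}
If in addition $f\le1$, then
\begin{equation}\label{m2}
\lambda G_\lambda V\Gamma_\lambda f\le1,\qquad
\mu G_\mu\nu_\mu\le\min\{1,\mu(1+\|f\|_1)\}.
\end{equation}
\end{lemma}

\begin{proof}
The first identity holds because $\frac d{d\mu}\Gamma_\mu=-\Gamma_\mu^2$ and
$\|\Gamma_\mu\|\le1/\mu$. By \eqref{pert},
\begin{equation}\label{m3}
\lambda G_\lambda V\Gamma_\lambda f\le\lambda G_\lambda f.
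\end{equation}
Integrating over $\R^{1+d}$ gives $\|V\Gamma_\lambda f\|_1\le\|f\|_1$, and
\eqref{m1} follows as $\lambda\to0$.

The first bound in \eqref{m2} is immediate from \eqref{m3}. Applying \eqref{m3}
with $\lambda=\mu$ to the function $\mu\Gamma_\mu f$, we get
$\mu G_\mu\nu_\mu\le\mu\|G_\mu f\|_\infty\le1$. Finally,
$G_\mu f\le G_0f\le1+\|f\|_1$, as one sees by splitting the integral defining
$G_0$ at $s=1$.
\end{proof}

The next lemma is a version of the standard $L^2$ estimate for the sweep of a
Carleson measure. For $h,a>0$ put
$$A_h=\frac1h\int_h^{2h}\PP_s\,ds,\qquad
S_af=\int_0^\infty A_{a/\mu}\nu_\mu\dm.$$

\begin{lemma}\label{sweep}
If $f\in L^1$, $0\le f\le1$, and $1\le r\le2$, then
$$\|S_af\|_r\le C(1+a^{-1})^{1-1/r}\|f\|_1^{1/r}.$$
\end{lemma}

\begin{proof}
For $r=1$ this follows from \eqref{m1}. By H\"older's inequality it remains to
treat $r=2$. We have
\begin{equation}\label{s1}
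\|S_af\|_2^2=2\int_0^\infty\int_\lambda^\infty
\langle\nu_\lambda,A_{a/\lambda}^*A_{a/\mu}\nu_\mu\rangle\dm\,\dl.
\end{equation}
Let $h\le s\le2h$, $0<s'\le2h$, and $\sigma=6h-s+s'$. Then
$h\le s+s'\le\sigma\le7h$, so the kernel of $P_{s+s'}$ is at most $7^{d/2}$
times that of $P_\sigma$. Hence, for $g\ge0$,
$$\PP_s^*\PP_{s'}g(t,\cdot)=P_{s+s'}g(t+s-s',\cdot)
\le7^{d/2}\,\PP_\sigma g(t+6h,\cdot).$$
Averaging first in $s$ and then in $s'$, we obtain
\begin{equation}\label{s2}
A_h^*A_{h'}g(t,x)\le\frac Ch\int_0^{7h}\PP_\sigma g(t+6h,x)\,d\sigma,
\qquad 0<h'\le h.
\end{equation}
The right-hand side does not depend on $h'$. So, with $h=a/\lambda$,
\eqref{s2} and \eqref{m1} give
$$\int_\lambda^\infty A_{a/\lambda}^*A_{a/\mu}\nu_\mu\dm
\le\frac Ch\Big\|\int_0^{7h}\PP_\sigma V\Gamma_\lambda f\,d\sigma\Big\|_\infty.$$
Cover $[0,7h]$ by at most $1+7a$ intervals $[\sigma_0,\sigma_0+1/\lambda]$ with
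$\sigma_0\ge0$. By \eqref{m2}, the integral over each of them is at most
$e\,\PP_{\sigma_0}G_\lambda V\Gamma_\lambda f\le e/\lambda$. Thus the last
display is bounded by $C(1+a^{-1})$. Inserting this in \eqref{s1} and using
\eqref{m1} completes the proof.
\end{proof}

To define the operators in \eqref{rep} we need the following functions of $s>0$,
which we extend by zero to $s\le0$:
\begin{gather*}
\omega(s)=\frac1{\sqrt{\pi s}},\qquad \phi(s)=e^{-s},\qquad
\psi(s)=\frac1\pi\int_0^1e^{-\lambda s}\frac{d\lambda}{\sqrt\lambda},\\
k(s)=\frac1{\pi^{3/2}\sqrt s}\int_0^1\frac{e^{-sr}}{\sqrt{1-r}}\,dr,\qquad
\wt k=k\one_{[1,\infty)}+\Big(\int_0^1k\Big)\one_{[1,2]}.
\end{gather*}
The function $k$ decreases on $(0,\infty)$ and satisfies
\begin{equation}\label{kb}
0<k(s)\le Cs^{-1/2}(1+s)^{-1}.
\end{equation}

\begin{lemma}\label{kern}
We have $\int k=1$ and $\psi=\omega*k$. Furthermore, there is a finite signed
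measure $\theta$ on $[0,\infty)$ such that $\psi=\omega*\wt k+\theta*\phi$.
\end{lemma}

\begin{proof}
Since $sk(s)=\pi^{-1}(\omega*\phi)(s)$, the Laplace transform of $k$ at $z>0$ is
$$\int_z^\infty\frac{dy}{\pi\sqrt y\,(1+y)}=\frac2\pi\arctan z^{-1/2}.$$
The Laplace transforms of $\omega$ and $\psi$ are $z^{-1/2}$ and
$\frac2\pi z^{-1/2}\arctan z^{-1/2}$. This proves the first two assertions.

Put $\psi_0=\psi-\omega*\wt k=\omega*(k-\wt k)$. The function $k-\wt k$ is
integrable, is supported in $[0,2]$, and has integral zero. Hence
$|\psi_0(s)|+|\psi_0'(s)|\le Cs^{-3/2}$ for $s\ge3$. On $(-\infty,4]$ the
function $\psi_0$ has bounded variation, because $\psi$ and $\wt k$ do and
$\omega$ is locally integrable. Consequently $\theta=\psi_0+\psi_0'$, with the
distributional derivative on $\R$, is a finite measure on $[0,\infty)$. Since
$\phi+\phi'$ is the unit mass at $0$, we get $\theta*\phi=\psi_0$.
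\end{proof}

For $f\in L^1\cap L^\infty$ define
\begin{gather*}
Wf=\int_0^\infty\!\!\int_0^\infty k(s)\PP_{s/\mu}\nu_\mu\,ds\dm,\qquad
\wt Wf=\int_0^\infty\!\!\int_0^\infty\wt k(s)\PP_{s/\mu}\nu_\mu\,ds\dm,\\
Qf=\int_{[0,\infty)}Q_sf\,d\theta(s),\qquad
Q_sf=\int_0^\infty\mu^{-1/2}\,\PP_{s/\mu}(\mu G_\mu\nu_\mu)\dm.
\end{gather*}
These operators are linear, and $W$, $\wt W$ are positive. By \eqref{m2}, the
integral defining $Q_sf$ converges absolutely, uniformly in $s$, $t$ and $x$.

\begin{lemma}\label{Wlem}
The identities \eqref{rep} hold on $L^1\cap L^\infty$. The operator $W$ extends
to a contraction on $L^1$ and to a bounded operator on $L^p$, $1<p<2$, with a
bound independent of $V$. If $f\in L^1$ and $0\le f\le1$, then
$\|\wt Wf\|_2\le C\|f\|_1^{1/2}$.
\end{lemma}

\begin{proof}
Let $f\in L^1$, $0\le f\le1$. We have
$H^{-1/2}=\pi^{-1}\int_0^\infty\lambda^{-1/2}\Gamma_\lambda\,d\lambda$, and
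likewise for $H_0$. By \eqref{pert}, \eqref{m1} and Tonelli's theorem,
\begin{align*}
H_0^{-1/2}f-H^{-1/2}f
&=\frac1\pi\int_0^\infty\int_0^\mu G_\lambda\nu_\mu
\frac{d\lambda}{\sqrt\lambda}\,\dm\\
&=\int_0^\infty\mu^{-1/2}\int_0^\infty\psi(s)\PP_{s/\mu}\nu_\mu\,ds\dm.
\end{align*}
For every $\mu>0$,
$$\mu^{-1/2}\int_0^\infty\omega(s)\PP_{s/\mu}\,ds=H_0^{-1/2},\qquad
\int_0^\infty\phi(s)\PP_{s/\mu}\,ds=\mu G_\mu.$$
By the semigroup property, the two expressions for $\psi$ in Lemma~\ref{kern}
therefore give the two identities in \eqref{rep}.

The $L^1$ bound for $W$ follows from $\int k=1$ and \eqref{m1}. Next,
$\int_a^{2a}\PP_{s/\mu}\,ds=aA_{a/\mu}$, so \eqref{kb} yields
$$Wf\le C\sum_{n\in\mathbb Z}2^{-|n|/2}S_{2^n}f,\qquad
\wt Wf\le C\sum_{n\ge0}2^{-n/2}S_{2^n}f.$$
Lemma~\ref{sweep} with $r=2$ gives the bound for $\wt W$. For $r<2$ we have
$1-1/r<1/2$, and the same lemma gives $\|Wf\|_r\le C_r\|f\|_1^{1/r}$. Thus $W$
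is of restricted type $(r,r)$ for every $1\le r<2$, uniformly in $V$. The
Marcinkiewicz theorem for operators of restricted weak type
\cite[Chapter V, Theorem 3.15]{SW} gives the $L^p$ bounds.
\end{proof}

We turn to $Q$. The following inequality is a form of Hopf's maximal lemma, or
of the weak type capacitary inequality of potential theory. We include the
proof.

\begin{lemma}\label{hopf}
Let $g_1,g_2\in L^1$ be nonnegative, and suppose that $G_\mu g_2\le1$. Then
$$\int_{\{G_\mu g_1>\alpha\}}g_2\le\frac{\|g_1\|_1}\alpha,\qquad\alpha>0.$$
\end{lemma}

\begin{proof}
Put $g=g_1-\alpha g_2$ and $y=G_\mu g$. Then
$h^{-1}(y-e^{-\mu h}\PP_hy)\to g$ in $L^1$ as $h\to0^+$. Since
$$\int_{\{y>0\}}(y-e^{-\mu h}\PP_hy)\ge\int y^+-\int\PP_hy^+=0,$$
we have $\int_{\{y>0\}}g\ge0$, and so $\alpha\int_{\{y>0\}}g_2\le\|g_1\|_1$. It
remains to note that $\{G_\mu g_1>\alpha\}\subset\{y>0\}$.
\end{proof}

\begin{lemma}\label{orth}
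If $f\in L^1$ and $0\le f\le1$, then $\|\nabla Qf\|_2\le C\|f\|_1^{1/2}$.
\end{lemma}

\begin{proof}
As $\theta$ is finite, it suffices to prove the estimate for $Q_s$, uniformly in
$s\ge0$. Fix $s$ and put
$$\sigma_\mu=\PP_{s/\mu}\nu_\mu,\qquad w_\mu=\mu G_\mu\sigma_\mu,
\qquad\text{so that}\qquad Q_sf=\int_0^\infty\mu^{-1/2}w_\mu\dm.$$
Then $\sigma_\mu\ge0$, $\|\sigma_\mu\|_1=m_\mu$, and $0\le w_\mu\le1$ by
\eqref{m2}. Moreover, $\sigma_\mu$ is a continuous $L^2$-valued function of
$\mu$. By Plancherel's theorem, $\partial_tG_\mu$, $\nabla G_\mu$ and
$\Delta G_\mu$ are bounded on $L^2$, which justifies the integrations by parts
below.

We claim that
\begin{equation}\label{claim}
(\lambda\mu)^{-1/2}\langle\nabla w_\lambda,\nabla w_\mu\rangle
\le C\Big(\frac\lambda\mu\Big)^{1/4}(m_\lambda+m_\mu),\qquad0<\lambda\le\mu.
\end{equation}
To prove it, set $z=\lambda G_\mu\sigma_\lambda$. Then $0\le z\le w_\lambda\le1$
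and
$$w_\lambda-z=\lambda\int_0^\infty(e^{-\lambda r}-e^{-\mu r})
\PP_r\sigma_\lambda\,dr.$$
Since $\|\Delta\PP_r\|_{L^1\to L^1}\le C/r$ and $0\le w_\mu\le1$, we get
\begin{equation}\label{o1}
\langle\nabla(w_\lambda-z),\nabla w_\mu\rangle\le\|\Delta(w_\lambda-z)\|_1
\le C\lambda m_\lambda\log\frac\mu\lambda.
\end{equation}

Next, $(\mu+H_0)z=\lambda\sigma_\lambda$ and $(\mu+H_0)w_\mu=\mu\sigma_\mu$. We
multiply the first equation by $w_\mu$ and the second by $z$, integrate, and
add. The time derivatives cancel, leaving
\begin{equation}\label{o2}
2\langle\nabla z,\nabla w_\mu\rangle+2\mu\langle z,w_\mu\rangle
=\langle\lambda\sigma_\lambda,w_\mu\rangle+\langle\mu\sigma_\mu,z\rangle.
\end{equation}
Here $\langle z,w_\mu\rangle\ge0$ and
$\langle\lambda\sigma_\lambda,w_\mu\rangle\le\lambda m_\lambda$. To the last
term we apply Lemma~\ref{hopf} with $g_1=\lambda\sigma_\lambda$ and
$g_2=\mu\sigma_\mu$:
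\begin{equation}\label{o3}
\begin{split}
\langle\mu\sigma_\mu,z\rangle
=\int_0^1\Big(\int_{\{z>\alpha\}}\mu\sigma_\mu\Big)d\alpha
&\le\int_0^1\min\Big\{\mu m_\mu,\frac{\lambda m_\lambda}\alpha\Big\}d\alpha\\
&\le4(\mu m_\mu)^{1/4}(\lambda m_\lambda)^{3/4}.
\end{split}
\end{equation}
By \eqref{o1}--\eqref{o3}, the left-hand side of \eqref{claim} is at most
$$C\Big(\frac\lambda\mu\Big)^{1/2}\Big(1+\log\frac\mu\lambda\Big)m_\lambda
+2\Big(\frac\lambda\mu\Big)^{1/4}m_\lambda^{3/4}m_\mu^{1/4},$$
and the claim follows.

From \eqref{claim} and \eqref{m1} we obtain, for $0<\e<1$,
$$\Big\|\nabla\int_\e^{1/\e}\mu^{-1/2}w_\mu\dm\Big\|_2^2
\le C\iint_{\lambda<\mu}\Big(\frac\lambda\mu\Big)^{1/4}
(m_\lambda+m_\mu)\dl\,\dm\le C\|f\|_1.$$
The truncated integrals converge uniformly to $Q_sf$ as $\e\to0$. Hence
$\nabla Q_sf$ belongs to $L^2$ and satisfies the same bound.
\end{proof}

The transform $R_0$ is positive, and it can be handled by a pointwise inequality
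of Hedberg's type \cite{He}.

\begin{lemma}\label{R0}
For every Borel $V:\R^{1+d}\to[0,\infty]$ and $f\in L^1$,
$$\|R_0f\|_{L^{1,\infty}}\le C\|f\|_1,\qquad
\|R_0f\|_2^2\le2\|f\|_1\|f\|_\infty.$$
\end{lemma}

\begin{proof}
We may assume that $f\ge0$. By \eqref{FK}, replacing $V$ by $V_n=\min\{V,n\}$
increases $\Gamma_0f$. Hence \eqref{m1} gives $\|V_n\Gamma_0f\|_1\le\|f\|_1$,
and $\|V\Gamma_0f\|_1\le\|f\|_1$ by monotone convergence.

Let $Mf=\sup_{\lambda>0}\lambda G_\lambda f$. Then $Mf\le\|f\|_\infty$. Also
$Mf\le\sup_{h>0}h^{-1}\int_0^h\PP_sf\,ds$, so $M$ is of weak type $(1,1)$ by the
maximal ergodic theorem for semigroups of contractions of $L^1$ and $L^\infty$
\cite[VIII.7]{DS}. Now
$$H^{-1/2}f\le\frac1\pi\int_0^\infty\min\{\Gamma_0f,\lambda^{-1}Mf\}
\frac{d\lambda}{\sqrt\lambda}=\frac4\pi(Mf\cdot\Gamma_0f)^{1/2}.$$
Therefore $(R_0f)^2\le2Mf\cdot V\Gamma_0f$, and in particular
$R_0f\le Mf+V\Gamma_0f$. Both estimates follow.
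\end{proof}

\section{Proof of the main theorem}

Let $V$ be arbitrary, and let $H_n$, $W_n$ be the operators corresponding to
$V_n=\min\{V,n\}$. By \eqref{FK} and dominated convergence, with the majorant
$H_0^{-1/2}|f|$,
\begin{equation}\label{conv}
H_n^{-1/2}f\to H^{-1/2}f\quad\text{in }L^1_{\rm loc}
\qquad\text{for }f\in L^p,\ 1\le p\le2.
\end{equation}

We begin with \eqref{weak}. The case $j=0$ is in Lemma~\ref{R0}. Let
$f\in L^1\cap L^2$. By Lemma~\ref{Wlem}, $H_n^{-1/2}f=H_0^{-1/2}(f-W_nf)$, where
the functions $f-W_nf$ are bounded in $L^{3/2}$ and have $L^1$ norms at most
$2\|f\|_1$. Let $g$ be a weak limit point of this sequence in $L^{3/2}$. Then
$\|g\|_1\le2\|f\|_1$, and $H^{-1/2}f=H_0^{-1/2}g$ by \eqref{conv}. Thus
$R_jf=\mathcal R_jg$ for $j\ge1$, and \eqref{weak} follows from the weak type of
$\mathcal R_j$.

Next we show that
\begin{equation}\label{restr}
\|R_jf\|_2^2\le C\|f\|_1\|f\|_\infty,\qquad f\in L^1\cap L^\infty.
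\end{equation}
Again the case $j=0$ is in Lemma~\ref{R0}. For $j\ge1$, linearity and
\eqref{conv} reduce the proof to $0\le f\le1$ and bounded $V$. Then \eqref{rep}
gives
$$R_jf=\mathcal R_j(f-\wt Wf)-\frac\partial{\partial x_j}Qf,$$
and \eqref{restr} follows from Lemmas \ref{Wlem} and \ref{orth}.

Given $f\in L^p$, $1<p\le2$, write $f=\sum_{n\in\mathbb Z}f_n$, where
$$f_n=f\one_{E_n},\qquad E_n=\{2^{n-1}<|f|\le2^n\}.$$
The series $\sum_nR_jf_n$ converges to $R_jf$ in the sense of distributions if
$j\ge1$, and almost everywhere if $j=0$. In the remaining estimates we may
therefore assume that the sum is finite. By \eqref{restr},
$$\|R_jf\|_2\le C\sum_n2^n|E_n|^{1/2}\le C\|f\|_{L^{2,1}},$$
which is \eqref{L21}.

To get the constant in \eqref{Lp} we interpolate by hand. For $l\in\mathbb Z$
let $g_{n,l}$ be equal to $R_jf_n$ on the set
$\{2^{n+l-1}<|R_jf_n|\le2^{n+l}\}$ and to zero elsewhere. For fixed $l$ we have
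$|\sum_ng_{n,l}|\le4\max_n|g_{n,l}|$ pointwise. Hence
\begin{equation}\label{i1}
\|R_jf\|_p\le4\sum_{l\in\mathbb Z}b_l,\qquad
b_l=\Big(\sum_n\|g_{n,l}\|_p^p\Big)^{1/p}.
\end{equation}
By \eqref{weak}, $|\{g_{n,l}\ne0\}|\le C2^{-l}|E_n|$. Thus
$b_l\le C2^{l(p-1)/p}\|f\|_p$, and
\begin{equation}\label{i2}
\sum_{l\le0}b_l\le\frac C{p-1}\|f\|_p.
\end{equation}
On the other hand, $\|g_{n,l}\|_p^p\le2\cdot2^{(n+l)(p-2)}\|g_{n,l}\|_2^2$, so
\eqref{restr} yields
\begin{equation}\label{i3}
\sum_{l>0}2^{l(2-p)}b_l^p\le2\sum_n2^{n(p-2)}\|R_jf_n\|_2^2\le C\|f\|_p^p.
\end{equation}
If $p<2$, H\"older's inequality with the conjugate exponent $p'>2$ gives
$$\sum_{l>0}b_l\le C\Big(\sum_{l>0}2^{-l(2-p)p'/p}\Big)^{1/p'}\|f\|_p
\le\frac C{\sqrt{2-p}}\|f\|_p.$$
Together with \eqref{i1} and \eqref{i2}, this proves \eqref{Lp}.

Finally we prove \eqref{log}. Put $\Lambda=2+T\|V\|_{L^\infty(\Sigma)}$. If $f$
vanishes outside $\Sigma$, then by \eqref{FK} the values of $H^{-1/2}f$ on
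$\Sigma$ involve only $s<T$ and only the values of $V$ on $\Sigma$. So we may
take $V=0$ off $\Sigma$. From
$$\KK_s=\PP_s-\int_0^s\PP_{s-r}V\KK_r\,dr,\qquad
\|\nabla\PP_s\|_{L^4\to L^4}\le Cs^{-1/2},$$
and the boundedness of $\mathcal R_j$ on $L^4$, we get
$\|R_jf_n\|_{L^4(\Sigma)}\le C\Lambda\|f_n\|_4$ for $j\ge1$. For $j=0$ the same
bound follows directly from \eqref{def}.

Now use \eqref{i1}--\eqref{i3} with $p=2$ and with $R_j$ replaced by
$\one_\Sigma R_j$. We have
$$\|g_{n,l}\|_2^2\le C2^{-2(n+l)}\|R_jf_n\|_{L^4(\Sigma)}^4
\le C\Lambda^42^{-2l}2^{2n}|E_n|,$$
so that $b_l\le C\Lambda^22^{-l}\|f\|_2$. The terms with $l\le0$ or
$2^l>\Lambda^2$ therefore contribute at most $C\|f\|_2$ to \eqref{i1}. There are
at most $C\log\Lambda$ other terms. By \eqref{i3} and the Cauchy--Schwarz
inequality, their sum is at most $C\sqrt{\log\Lambda}\,\|f\|_2$. The proof of
Theorem~\ref{main} is complete.

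\section{Proof of Theorem \ref{sharp}}

The example rests on the fact that a function with half a derivative in
$L^2(\R)$ need not be bounded. The same fact underlies the counterexample of
Lions \cite{L} to the square root property for accretive operators. We use a
potential which acts for a short time and oscillates in $x$ to turn a large
value of $H^{-1/2}f$ into a large gradient.

Fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi(x)=1$ for
$|x|\le1$. Fix also $0\le\eta\in C_c^\infty(0,1)$ with $\int\eta=1$, and put
$\ell(x)=x_1+\dots+x_d$. For small $\delta>0$ let
$$N=\log(1/\delta),\qquad\e=\gamma\delta^2,$$
where $\gamma\in(0,1/2]$ will be chosen depending only on $d$. Define $b$ by
$$e^{-b(x)}=1-\tfrac14\chi(x)\big(2+\sin(\ell(x)/\delta)\big).$$
Then $b\in C_c^\infty(\R^d)$, $0\le b\le\log4$, $|\nabla b|\le C/\delta$, and
$b(x)\ge\log(4/3)$ for $|x|\le1$. Set
$$V_\delta(t,x)=\e^{-1}\eta(t/\e)\,b(x),\qquad
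f_\delta(t,x)=|t|^{-1/2}\one_{(-1,-\delta^2)}(t)\,\chi(x).$$
The decreasing rearrangement of $f_\delta$ is at most
$C\min\{\delta^{-1},s^{-1/2}\}\one_{(0,C)}(s)$. Hence
\begin{equation}\label{fn}
\begin{gathered}
\|f_\delta\|_p\le CN^{1/p}\quad(1\le p\le2),\qquad
\|f_\delta\|_p\le C_p\,\delta^{2/p-1}\quad(p>2),\\
\|f_\delta\|_{L^{2,q}}\le C_qN^{1/q}\quad(q\ge1).
\end{gathered}
\end{equation}

\begin{lemma}\label{ex}
Let $V=V_\delta$. For a suitable $\gamma$, all small $\delta$, and each
$j=0,\dots,d$, we have $|R_jf_\delta|\ge cN/\delta$ on a subset of
$(0,1)\times\R^d$ of measure at least $c\delta^2$.
\end{lemma}

\begin{proof}
For $0<t<2\delta^2$ put
$$\Phi_t=\int_{\delta^2}^1P_r\chi\,\frac{dr}{\sqrt{\pi r(t+r)}}.$$
Then $\Phi_t\ge0$, $\Phi_t+|\nabla\Phi_t|\le CN$ on $\R^d$, and
$\Phi_t(x)\ge cN$ for $|x|\le1$. Since $V_\delta$ vanishes at negative times,
\eqref{FK} and the Markov property give
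\begin{equation}\label{e1}
H^{-1/2}f_\delta(t,x)
=\E\Big[\exp\Big(-\int_0^tV_\delta(t-r,x+X_r)\,dr\Big)\Phi_t(x+X_t)\Big].
\end{equation}

Let $j\ge1$ and $\delta^2<t<2\delta^2$. Put
$\tau=t-\e\in[\delta^2/2,2\delta^2]$. As $V_\delta$ vanishes after time $\e$,
the right-hand side of \eqref{e1} equals $P_\tau\Psi_t(x)$, where
$$\Psi_t(y)=\E\Big[\exp\Big(-\int_0^\e V_\delta(\e-r,y+X_r)\,dr\Big)
\Phi_t(y+X_\e)\Big].$$
The integral in the exponent differs from $b(y)$ by at most
$C\delta^{-1}\sup_{r\le\e}|X_r|$, and $\E\sup_{r\le\e}|X_r|\le C\sqrt\e$.
Therefore $|\Psi_t-e^{-b}\Phi_t|\le C\sqrt\gamma\,N$ on $\R^d$. Since
$\|\nabla P_\tau\|_{L^\infty\to L^\infty}\le C/\delta$, we obtain
\begin{align*}
R_jf_\delta(t,\cdot)
&=P_\tau\frac\partial{\partial x_j}(e^{-b}\Phi_t)+O(\sqrt\gamma\,N/\delta)\\
&=-\frac1{4\delta}P_\tau\big(\cos(\ell/\delta)\,\chi\Phi_t\big)
+O(N+\sqrt\gamma\,N/\delta).
\end{align*}
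The function $\chi\Phi_t$ has Lipschitz constant $O(N)$, so taking it outside
$P_\tau$ produces an error $O(N\delta)$. Moreover,
$P_\tau\cos(\ell/\delta)=e^{-d\tau/\delta^2}\cos(\ell/\delta)$. Thus, for
$|x|\le1$,
$$R_jf_\delta(t,x)=-\frac{e^{-d\tau/\delta^2}}{4\delta}
\cos(\ell(x)/\delta)\,\Phi_t(x)+O(N+\sqrt\gamma\,N/\delta),$$
with implied constants independent of $\gamma$ and $\delta$. We now fix $\gamma$
small enough. For small $\delta$ the required bound then holds on the set where
$\delta^2<t<2\delta^2$, $|x|\le1$ and $|\cos(\ell(x)/\delta)|\ge1/2$. This set
has measure at least $c\delta^2$.

For $j=0$, note that the exponential in \eqref{e1} is at least $1/4$. Hence
$H^{-1/2}f_\delta(t,x)\ge cN$ for $0<t<\e$ and $|x|\le1$. On the part of this
region where $\eta(t/\e)\ge1/2$ we have $V_\delta\ge c\delta^{-2}$, and this part
has measure at least $c\delta^2$.
\end{proof}

By Lemma~\ref{ex}, on the strip $\Sigma=(-1,1)\times\R^d$,
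\begin{equation}\label{low}
\|R_jf_\delta\|_{L^p(\Sigma)}\ge cN\delta^{2/p-1},\qquad
\|R_jf_\delta\|_{L^{2,\infty}(\Sigma)}\ge cN.
\end{equation}
For $p<2$ close to $2$, choose $\delta$ so that $N=(2-p)^{-1}$. Then \eqref{fn}
and \eqref{low} give
$$\|R_j\|_{L^p\to L^p}\ge cN^{1-1/p}\ge c(2-p)^{-1/2}.$$
For $p=2$ and any small $\delta$ they give the lower bound $c\sqrt N$, while
$\log(2+2\|V_\delta\|_\infty)$ is comparable to $N$. After a translation in
time, this proves (a).

To prove (b), let $\delta_n=2^{-n}$ for $n\ge n_0$, with $n_0$ large. Take
numbers $t_n$ and $\rho_n>0$ such that the intervals
$I_n=(t_n-\rho_n^2,t_n+\rho_n^2)$ are disjoint, and put
$$V(t,x)=\sum_{n\ge n_0}\rho_n^{-2}\,
V_{\delta_n}\Big(\frac{t-t_n}{\rho_n^2},\frac x{\rho_n}\Big),\qquad
F_n(t,x)=f_{\delta_n}\Big(\frac{t-t_n}{\rho_n^2},\frac x{\rho_n}\Big).$$
By \eqref{FK}, the restriction of $R_jF_n$ to $I_n\times\R^d$ depends only on the
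$n$th term of $V$. It is therefore the corresponding translate and parabolic
dilate of the function in Lemma~\ref{ex}. By \eqref{fn} and \eqref{low}, the
ratios
$$\frac{\|R_jF_n\|_{L^p(I_n\times\R^d)}}{\|F_n\|_p}\quad(p\ge2),\qquad
\frac{\|R_jF_n\|_{L^{2,\infty}(I_n\times\R^d)}}{\|F_n\|_{L^{2,q}}}\quad(q>1)$$
tend to infinity.

If $\rho_n=1/\delta_n$, the $n$th term of $V$ is
$\gamma^{-1}\eta((t-t_n)/\gamma)\,b(\delta_nx)$, with $b$ corresponding to
$\delta_n$. Each derivative of this function is bounded uniformly in $n$, so $V$
is smooth and bounded together with all its derivatives.

If instead $\rho_n=2^{-n^2}$, we can place all the $I_n$ in $(0,1)$. Then $V$ has
compact support, and for $1\le r<1+d/2$,
$$\|V\|_r\le C\sum_{n\ge n_0}\rho_n^{(d+2)/r-2}\,\delta_n^{-2}<\infty.$$
This finishes the proof of Theorem~\ref{sharp}.

\end{document}
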